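\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Gh}{\widehat G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the sharp G{\aa}rding inequality]
{A short proof of the sharp G{\aa}rding inequality on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35S05; Secondary 22E30}
\keywords{Sharp G{\aa}rding inequality, compact Lie groups,
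commutators, resolvents}

\begin{abstract}
We give a short proof of the sharp G{\aa}rding inequality of Ruzhansky
and Turunen for operators with positive matrix-valued symbols on a
compact Lie group. It consists of a second order Taylor expansion and
an integral of the resolvent of the Laplacian. It uses neither the
calculus of matrix-valued symbols nor the Euclidean inequality.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-differential operator with a non-negative symbol is positive
up to a term of lower order. On $\R^n$ this is the sharp G{\aa}rding
inequality of H\"ormander \cite{Ho66}, which dispenses with the
ellipticity assumed by G{\aa}rding \cite{Ga}: a symbol
$a\in S^m_{1,0}(\R^n)$ with $\re a\geq 0$ satisfies
\begin{equation}\label{EQ:Rn}
  \re(a(x,D)u,u)_{L^2}\geq -C\|u\|^2_{H^{(m-1)/2}},
  \qquad u\in C_0^\infty(\R^n).
\end{equation}
The version for systems is due to Lax and Nirenberg \cite{LN}. Among
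the later proofs are those by mollification in the space variable
\cite{Na} and by wave packets \cite{CF,Le}.

Ruzhansky and Turunen \cite{RT} proved the analogue of \eqref{EQ:Rn} on
every compact Lie group $G$, with the sign condition placed on the
matrix-valued symbol $\sigma_A(x,\xi)$ of \cite{RT-book}. Their method
was carried over to $(\rho,\delta)$ and subelliptic classes by Cardona,
Federico and Ruzhansky \cite{CFR}, and to systems by Kowacs and
Ruzhansky \cite{KR}. In these works $A$ is approximated by a single
positive operator, built from a window $w_\xi(x)$ whose width depends
on the representation $\xi$. Most of the effort goes into the error. In
\cite{RT} this takes the description of H\"ormander's classes by
difference operators and the Leibniz formula from \cite{RTW}, symbol
estimates for $w_\xi$, and an asymptotic expansion, with remainder, for
amplitudes of type $(1,1/2)$.

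A window independent of $\xi$ gives the Wick quantization, developed on
groups by Benedetto, Fermanian Kammerer and Fischer \cite{BFF}. They
deduce from it a G{\aa}rding inequality on compact groups under an
elliptic lower bound on the symbol, and a semiclassical inequality for
non-negative smoothing symbols on graded groups.

The purpose of this note is to prove the full theorem of \cite{RT},
stated as Theorem \ref{THM:main} below, with windows independent of
$\xi$ and without estimating any symbol. From the theory of
pseudo-differential operators we take only the three classical facts
listed in Section \ref{SEC:facts}. The matrix-valued symbol serves only
to show that the operators with frozen coefficients have non-negative
real part.

There are two steps. We first take an operator $B$ of order two,
localise it at a scale $\eps$ and freeze its coefficients. This
produces an operator $P_\eps$ with non-negative real part such that
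\begin{equation}\label{EQ:intro}
  \|(P_\eps-B)v\|_{L^2}\leq
  C\left(\eps^2\|v\|_{H^2}+\|v\|_{H^1}+\eps^{-2}\|v\|_{L^2}\right).
\end{equation}
We choose order two because the double commutators of $B$ with
functions are then bounded on $L^2$, so that no frequency cut-off is
needed. The windows live in a space of matrices containing $G$, where
the ordinary Fourier transform and Taylor formula are available. In the
second step we apply \eqref{EQ:intro} with $\eps=t^{-1/4}$ to
$v=(1+t-\mathcal L_G)^{-2}f$, where $\mathcal L_G$ is the Laplacian,
and integrate in $t$.

Several of the ingredients are borrowed. The operator $P_\eps$ is a
variant of the positive operators of \cite[Proposition~4.2]{RT} and
\cite{BFF}, and an even window removes the first order errors just as
in \cite{RT}. Measuring the cost of localisation by a double commutator
is the idea of the IMS formula, see \cite[Section~3.1]{CFKS}.
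Conjugating by translations and exponentials to produce commutators
goes back to the characterisations of Beals \cite{Be} and Cordes
\cite{Co}. The Sobolev embedding in the frozen variable is the device
used for $L^2$ boundedness in \cite[Section~10.5]{RT-book}. Finally,
working at one scale and then summing is familiar on $\R^n$, where it
is done with dyadic decompositions, see \cite[Theorem~1.1.26]{Le}. What
we add is the estimate \eqref{EQ:intro}, valid at all frequencies at
once, and the resolvent argument which turns it into the theorem. The
$(\rho,\delta)$ and subelliptic classes are not considered here.

Throughout, $\Psi^m(G)$ is H\"ormander's class of operators of order
$m\in\R$ and type $(1,0)$ on the manifold $G$, defined by local charts.
The symbols need not be classical, and $G$ need not be connected.

Section \ref{SEC:statement} contains the notation and the theorem. In
Section \ref{SEC:prelim} we define the frozen operators and estimate
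their dependence on the freezing point. The two steps are carried out
in Section \ref{SEC:proof}.

\section{Sharp G{\aa}rding inequality}\label{SEC:statement}

Let $G$ be a compact Lie group of dimension $n$, with unitary dual
$\Gh$. We write $(\cdot,\cdot)$ for the inner product of $L^2(G)$ with
respect to the Haar probability measure. With
$\widehat v(\xi)=\int_G v(x)\xi(x)^*\dd x$, the Peter--Weyl theorem
gives, for $u,v\in C^\infty(G)$,
\begin{align*}
  v(x)&=\sum_{[\xi]\in\Gh}\dim(\xi)\Tr\big(\xi(x)\widehat v(\xi)\big),\\
  (u,v)&=\sum_{[\xi]\in\Gh}\dim(\xi)
  \Tr\big(\widehat v(\xi)^*\widehat u(\xi)\big),
\end{align*}
where the first series converges in $C^\infty(G)$.

Let $\mathcal L_G$ be the Laplacian of a bi-invariant metric and put
$L=I-\mathcal L_G$. Then $L\xi=\jp{\xi}^2\xi$ for a number
$\jp{\xi}\geq1$, operators being applied to matrices entry by entry. As
the norm of $H^s(G)$ we use
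$$
  \|v\|_s=\|L^{s/2}v\|_{L^2(G)}.
$$
The matrix-valued symbol of $A\in\Psi^m(G)$ is
$$
  \sigma_A(x,\xi)=\xi(x)^*(A\xi)(x).
$$
We write $\re\sigma_A\geq0$ if the matrix
$\sigma_A(x,\xi)+\sigma_A(x,\xi)^*$ is positive semi-definite for all
$x\in G$ and $[\xi]\in\Gh$. This holds in particular when
$\sigma_A(x,\xi)\geq0$ for all $x$ and $\xi$, which is the hypothesis
of \cite[Theorem~2.1]{RT}.

\begin{thm}\label{THM:main}
If $m\in\R$, $A\in\Psi^m(G)$ and $\re\sigma_A\geq0$, then for some
constant $C$ we have
$$
  \re(Au,u)\geq-C\|u\|_{(m-1)/2}^2,\qquad u\in C^\infty(G).
$$
\end{thm}

\begin{rem}
The proof applies unchanged to a square matrix $(A_{ij})$ of operators
in $\Psi^m(G)$ whose block symbol $(\sigma_{A_{ij}})$ has non-negative
real part, since every commutator below is taken with a scalar
operator. This recovers the $(1,0)$ case of the inequality for systems
in \cite{KR}.
\end{rem}

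\section{Preliminary constructions}\label{SEC:prelim}

After listing the results that we quote, we prove two lemmas on
translated and frozen operators.

\subsection{On operators and commutators}\label{SEC:facts}

The following facts hold on any closed Riemannian manifold. For the
first two see \cite[Section~18.1]{Ho-book}. The third is Seeley's
theorem \cite{Se}, which is also used in \cite{RT}.
\begin{enumerate}
\item[(F1)] Differential operators of order $k$ belong to $\Psi^k(G)$.
If $S\in\Psi^a(G)$ and $T\in\Psi^b(G)$, then $ST\in\Psi^{a+b}(G)$ and
$[S,T]\in\Psi^{a+b-1}(G)$.
\item[(F2)] Each $T\in\Psi^a(G)$ is bounded from $H^s(G)$ to
$H^{s-a}(G)$ for all $s\in\R$.
\item[(F3)] $L^s\in\Psi^{2s}(G)$ for all $s\in\R$.
\end{enumerate}
In particular, these operators are continuous on $C^\infty(G)$. Hence
they commute with derivatives in a parameter, and with sums and
integrals converging in $C^\infty(G)$.

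\subsection{Frozen operators on $G$}

The translations $\tau_gv(x)=v(gx)$ commute with $L$ and preserve all
the norms $\|\cdot\|_s$. For $T\in\Psi^m(G)$ and $g,z\in G$ we put
$T^g=\tau_gT\tau_g^{-1}$, and define the operator $T$ \emph{frozen at
$z$} by
\begin{equation}\label{EQ:frozen}
  (T_zv)(x)=(T^gv)(x)\big|_{g=zx^{-1}}
  =\big(T[v(xz^{-1}\,\cdot\,)]\big)(z).
\end{equation}
For $v\in C^\infty(G)$ this is a smooth function of $(z,x)$. Moreover,
$T_z$ is continuous on $C^\infty(G)$, and $(T_xv)(x)=(Tv)(x)$.

\begin{lem}\label{LEM:frozen}
If $\re\sigma_T\geq0$, then $\re(T_zv,v)\geq0$ for all $z\in G$ and
$v\in C^\infty(G)$.
\end{lem}

\begin{proof}
By \eqref{EQ:frozen},
$(T_z\xi)(x)=\xi(xz^{-1})(T\xi)(z)=\xi(x)\sigma_T(z,\xi)$. Applying
$T_z$ to the Fourier series of $v$, we find
$\widehat{T_zv}(\xi)=\sigma_T(z,\xi)\widehat v(\xi)$. Thus
$$
  (T_zv,v)=\sum_{[\xi]\in\Gh}\dim(\xi)
  \Tr\big(\widehat v(\xi)^*\sigma_T(z,\xi)\widehat v(\xi)\big),
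$$
and every term has non-negative real part.
\end{proof}

\subsection{Dependence on the freezing point}

From now on we realise $G$ as a closed subgroup of an orthogonal group
$\mathrm O(d)\subset\R^{d\times d}=\R^N$. The coordinates
$x_1,\dots,x_N$ act on $C^\infty(G)$ by multiplication. The maps
$\ad_j\colon T\mapsto[x_j,T]$ commute with each other, and for a
multi-index $\beta$ we set
$\ad^\beta=\ad_1^{\beta_1}\cdots\ad_N^{\beta_N}$.

Since $g$ depends on $x$ in \eqref{EQ:frozen}, we need a bound with the
supremum over $g$ inside the $L^2$ norm.

\begin{lem}\label{LEM:max}
Let $T\in\Psi^m(G)$ and let $\beta$ be a multi-index. There is a
constant $C$ such that for all $v\in C^\infty(G)$,
$$
  \int_G\big\|g\mapsto\big(\ad^\beta(T^g)v\big)(x)\big\|_{C^2(G)}^2\dd x
  \leq C\|v\|_{m-|\beta|}^2 .
$$
\end{lem}

\begin{proof}
Let $S\in\Psi^m(G)$. We have $[x_j,S^g]=[(g^{-1}x)_j,S]^g$, and
$(g^{-1}x)_j$ is a linear combination of $x_1,\dots,x_N$ with
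coefficients bounded in $g$. So $\ad^\beta(S^g)$ is a linear
combination, with bounded coefficients, of the operators
$(\ad^\gamma S)^g$ with $|\gamma|=|\beta|$. As
$\ad^\gamma S\in\Psi^{m-|\beta|}(G)$ by (F1), we get from (F2) that
\begin{equation}\label{EQ:fixed-g}
  \sup_{g\in G}\|\ad^\beta(S^g)v\|_0\leq C_S\|v\|_{m-|\beta|}.
\end{equation}

Next, let $Yv(x)=\frac{\mathrm d}{\mathrm dt}v(\exp(tY)x)|_{t=0}$ be a
right-invariant vector field. Differentiating $S^{hg}=(S^h)^g$ along
$h=\exp(tY)$, we see that applying $Y$ in the variable $g$ turns $S^g$
into $[Y,S]^g$. Here $[Y,S]\in\Psi^m(G)$ by (F1). Therefore the Sobolev
embedding $H^k(G)\subset C^2(G)$ in the variable $g$, for an integer
$k>2+n/2$, gives
$$
  \big\|g\mapsto\big(\ad^\beta(T^g)v\big)(x)\big\|_{C^2(G)}^2
  \leq C\sum_S\int_G\big|\big(\ad^\beta(S^g)v\big)(x)\big|^2\dd g .
$$
The sum runs over the finitely many operators
$S=[Y_{i_1},\dots[Y_{i_l},T]\dots]\in\Psi^m(G)$ with $0\leq l\leq k$,
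where $Y_1,\dots,Y_n$ is a basis of the right-invariant vector fields.
Now integrate in $x$ and use \eqref{EQ:fixed-g}.
\end{proof}

\section{Proof of the sharp G{\aa}rding inequality}\label{SEC:proof}

Multiplying an operator on the right by a power of $L$ changes its
order and preserves the sign of its symbol. So we may work in the order
that suits us, and until Section \ref{SEC:end} we fix
$$
  B\in\Psi^2(G)\quad\text{with}\quad\re\sigma_B\geq0 .
$$
The functions $v$ and $f$ belong to $C^\infty(G)$. The constants $C$ do
not depend on them, nor on the parameters $\eps,t,\zeta,\eta$.

\subsection{Auxiliary operators $P_\eps$}

By the tubular neighbourhood theorem there are $\delta>0$ and a smooth
map $r$ from $U=\{p\in\R^N:\dist(p,G)<2\delta\}$ to $G$ with $r(x)=x$
for $x\in G$. Fix a real even function $w\in C_0^\infty(\R^N)$,
supported in $\{|\zeta|<\delta\}$, with $\int_{\R^N}w^2=1$. For
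$0<\eps\leq1$, $p\in U$ and $x\in G$ we put
$$
  w_p(x)=\eps^{-N/2}\,w\Big(\frac{p-x}{\eps}\Big),
  \qquad
  P_\eps v=\int_U w_p\,B_{r(p)}(w_pv)\dd p .
$$
The integrand is smooth and compactly supported in $p$. By Lemma
\ref{LEM:frozen},
\begin{equation}\label{EQ:positive}
  \re(P_\eps v,v)=\int_U\re\big(B_{r(p)}(w_pv),w_pv\big)\dd p\geq0 .
\end{equation}

\subsection{The difference $P_\eps-B$}

\begin{prop}\label{PROP:error}
For $0<\eps\leq1$ we have
$$
  \|P_\eps v-Bv\|_0\leq
  C\left(\eps^2\|v\|_2+\|v\|_1+\eps^{-2}\|v\|_0\right).
$$
\end{prop}

\begin{proof}
For $\zeta,\eta\in\R^N$ with $|\zeta|\leq\delta$, define functions on
$G$ by
$$
  v_\eta(x)=\e^{-\ii\eta\cdot x}v(x),\qquad
  F(\zeta,\eta)(x)=\e^{\ii\eta\cdot x}\big(B_{r(x+\zeta)}v_\eta\big)(x).
$$
Then $F$ is smooth in $(\zeta,\eta,x)$ and $F(0,0)=Bv$. We shall write
$P_\eps v$ as an average of $F$ and expand $F$ at the origin.

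By Fourier inversion,
$w(\zeta)=\int_{\R^N}\widetilde w(\eta)\e^{\ii\zeta\cdot\eta}\dd\eta$
with an even Schwartz function $\widetilde w$. In the integral for
$P_\eps v(x)$ we substitute $p=x+\eps\zeta$. Then
$w_p(x)=\eps^{-N/2}w(\zeta)$ and
$$
  w_pv=\eps^{-N/2}\int_{\R^N}\widetilde w(\eta)\,\e^{\ii\zeta\cdot\eta}\,
  \e^{\ii\eta\cdot x/\eps}\,v_{\eta/\eps}\dd\eta ,
$$
where $x$ is fixed and the integral converges in $C^\infty(G)$. Hence
\begin{equation}\label{EQ:average}
  P_\eps v=\iint\mu(\zeta,\eta)\,F(\eps\zeta,\eta/\eps)\dd\eta\dd\zeta,
  \qquad
  \mu(\zeta,\eta)=w(\zeta)\widetilde w(\eta)\e^{\ii\zeta\cdot\eta}.
\end{equation}
The weight $\mu$ is rapidly decreasing and $\iint\mu=\int w^2=1$. Its
first moments vanish, because $\mu(-\zeta,-\eta)=\mu(\zeta,\eta)$.

Differentiation in $\eta$ produces commutators: by \eqref{EQ:frozen},
$$
  \partial_\eta^\beta F(\zeta,\eta)(x)
  =\ii^{|\beta|}\e^{\ii\eta\cdot x}
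  \big(\ad^\beta(B^g)v_\eta\big)(x)\Big|_{g=r(x+\zeta)x^{-1}} .
$$
The variable $\zeta$ enters only through $g$, which is a smooth
function of $(x,\zeta)$ on the compact set
$G\times\{|\zeta|\leq\delta\}$. So the chain rule and Lemma
\ref{LEM:max} give
\begin{equation}\label{EQ:derivatives}
  \|\partial_\zeta^\alpha\partial_\eta^\beta F(\zeta,\eta)\|_0
  \leq C\|v_\eta\|_{2-|\beta|},\qquad|\alpha|+|\beta|\leq2 .
\end{equation}
We use this only when $|\beta|=2$ or $\eta=0$. In both cases
$\|v_\eta\|_{2-|\beta|}=\|v\|_{2-|\beta|}$, so Taylor's formula in
$L^2(G)$ yields
\begin{align*}
  \|F(\zeta,\eta)-F(\zeta,0)-\eta\cdot\nabla_\eta F(\zeta,0)\|_0
  &\leq C|\eta|^2\|v\|_0,\\
  \|\eta\cdot\nabla_\eta F(\zeta,0)-\eta\cdot\nabla_\eta F(0,0)\|_0
  &\leq C|\zeta|\,|\eta|\,\|v\|_1,\\
  \|F(\zeta,0)-F(0,0)-\zeta\cdot\nabla_\zeta F(0,0)\|_0
  &\leq C|\zeta|^2\|v\|_2 .
\end{align*}
Adding these and rescaling, we see that $F(\eps\zeta,\eta/\eps)$ is the
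sum of $Bv$, a term linear in $(\zeta,\eta)$, and a remainder of $L^2$
norm at most
$$
  C\left(\eps^2|\zeta|^2\|v\|_2+|\zeta|\,|\eta|\,\|v\|_1
  +\eps^{-2}|\eta|^2\|v\|_0\right).
$$
In \eqref{EQ:average} the first term integrates to $Bv$ and the second
to zero. The remainder gives the asserted bound, since $|\mu|$ has
finite second moments.
\end{proof}

\subsection{Integration over the scales}

We now deduce the theorem for the operator $BL^{-2}$ of order $-2$.

\begin{prop}\label{PROP:minus-two}
We have $\re(BL^{-2}f,f)\geq-C\|f\|_{-3/2}^2$.
\end{prop}

\begin{proof}
Let $t>0$ and $k\in\{0,1,2\}$. Since
$\lambda^{k/2}t^{1-k/2}\leq\lambda+t$ for every eigenvalue $\lambda$ of
$L$, we have
\begin{equation}\label{EQ:spectral}
  \|v\|_k\leq t^{k/2-1}\|(L+t)v\|_0 .
\end{equation}
For $t\geq1$ we take $\eps=t^{-1/4}$ in Proposition \ref{PROP:error}.
Together with \eqref{EQ:positive} and \eqref{EQ:spectral} this gives
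\begin{equation}\label{EQ:one-scale}
  \re(Bv,v)\geq-Ct^{-1/2}\|(L+t)v\|_0\,\|v\|_0 .
\end{equation}
The same holds for $0<t<1$, simply because
$\|Bv\|_0\leq C\|v\|_2\leq C\|(L+t)v\|_0$.

Put $R_t=(L+t)^{-1}$ and $v=R_t^2f$. Commuting $L+t$ twice through $B$,
we get
\begin{align*}
  (BR_t^4f,f)&=\big((L+t)^2BR_t^2v,v\big)\\
  &=(Bv,v)+\big(2[L,B]R_tv+[L,[L,B]]R_t^2v,\,v\big).
\end{align*}
By (F1) the two commutators have orders $3$ and $4$, while $R_t$ maps
$H^s(G)$ to $H^{s+2}(G)$ with norm at most one. So by (F2) and
\eqref{EQ:spectral} the modulus of the last inner product is at most
$$
  C\|v\|_1\|v\|_0\leq Ct^{-1/2}\|(L+t)v\|_0\,\|v\|_0 ,
$$
which is the error already present in \eqref{EQ:one-scale}. Since
$(L+t)v=R_tf$ and $\|v\|_0\leq t^{-1}\|R_tf\|_0$, we arrive at
\begin{equation}\label{EQ:resolvent}
  \re(BR_t^4f,f)\geq-Ct^{-3/2}\|R_tf\|_0^2,\qquad t>0 .
\end{equation}

For $\lambda>0$ we have
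$$
  \int_0^\infty\frac{t\dd t}{(\lambda+t)^4}=\frac16\,\lambda^{-2},
  \qquad
  \int_0^\infty\frac{t^{-1/2}\dd t}{(\lambda+t)^2}
  =\frac\pi2\,\lambda^{-3/2}.
$$
Expanding $f$ in eigenfunctions of $L$, we obtain
$$
  \int_0^\infty tR_t^4f\dd t=\frac16\,L^{-2}f,
  \qquad
  \int_0^\infty t^{-1/2}\|R_tf\|_0^2\dd t=\frac\pi2\,\|f\|_{-3/2}^2 .
$$
The first integral converges in $H^2(G)$, as
$\|R_t^4f\|_2\leq(1+t)^{-4}\|f\|_2$, so $B$ may be applied under the
integral sign. Multiplying \eqref{EQ:resolvent} by $t$ and integrating
over $(0,\infty)$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{THM:main}}\label{SEC:end}

Put $s=(m+2)/4$ and $B=AL^{2-2s}$. Then $B\in\Psi^2(G)$ by (F1) and
(F3), and $\sigma_B(x,\xi)=\jp{\xi}^{2-m}\sigma_A(x,\xi)$, so that
$\re\sigma_B\geq0$. Given $u\in C^\infty(G)$, let $f=L^su$. Then
$\|f\|_{-3/2}=\|u\|_{(m-1)/2}$ and
$$
  (BL^{-2}f,f)=(L^sAL^{-s}u,u)=(Au,u)+(Qu,u),
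$$
where $Q=[L^s,A]L^{-s}\in\Psi^{m-1}(G)$. By (F2),
$$
  |(Qu,u)|\leq\|Qu\|_{-(m-1)/2}\,\|u\|_{(m-1)/2}
  \leq C\|u\|_{(m-1)/2}^2 .
$$
Proposition \ref{PROP:minus-two} now gives
$\re(Au,u)\geq-C\|u\|_{(m-1)/2}^2$. \qed

\end{document}
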